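\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.4cm,right=3.4cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ko}{\mathcal{K}^n_o}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{The $L_p$ Steiner formula for arbitrary convex bodies\\ and its range of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish a Steiner formula for the $L_p$ affine surface area of $K+tL$, where $K$ and $L$ are arbitrary convex bodies with the origin in their interiors and $t$ is any positive number. The formula of Tatarko and Werner requires that $K$ is $C^2_+$ or a polytope, that $L$ is the Euclidean ball and that $t$ is small.

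We also show that their power series diverges, in general, on a part of the interval on which it was stated. For a $C^2_+$ body with centroid at the origin which is not a ball, the radius of convergence is the smallest principal radius of curvature whenever $p<-n$, or $p>0$ and $p\ge n(n-2)$. The threshold is sharp: for every $0<p<n(n-2)$ we construct a $C^2_+$ body with a larger radius of convergence.
\end{abstract}

\section{Introduction and Results}

\subsection{Introduction}

By the theorems of Steiner and Minkowski, the volume of $K+tL$ is a polynomial in $t$ whose coefficients are the mixed volumes of $K$ and $L$, see \cite{Sch}. These theorems owe much of their use in the Brunn Minkowski theory to the fact that they hold for all convex bodies and for all $t\ge0$.

In the $L_p$ Brunn Minkowski theory, the volume is one member of the family of $L_p$ affine surface areas \cite{Lu,Hug,SW},
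\begin{equation}\label{def}
as_p(K)=\int_{\partial K}H_{n-1}(x)^{1-\alpha}\,\langle x,\nu(x)\rangle^{\gamma}\,d\HH(x).
\end{equation}
Here $K$ belongs to the set $\Ko$ of convex bodies in $\R^n$, $n\ge2$, with the origin in their interiors, $\nu$ is the outer unit normal and $H_{n-1}$ is the generalized Gauss curvature. For $p\ne-n$ we use the notation
$$
\alpha=\frac n{n+p},\qquad \gamma=\frac{n(1-p)}{n+p},\qquad q=(n-1)\alpha+\gamma=\frac{n(n-p)}{n+p},
$$
with $\alpha=0$ and $\gamma=q=-n$ for $p=\pm\infty$. The functional $as_p$ is homogeneous of degree $q$, and $as_0$ is $n$ times the volume.

Tatarko and Werner \cite{TW1} found a Steiner formula for this family. Let $B^n_2$ be the Euclidean unit ball, $h_K$ the support function of $K$ and $\beta(K)=\min_{S^{n-1}}h_K$. With equal powers of $t$ collected, as in \cite{TW2}, their formula reads
\begin{equation}\label{TW}
as_p(K+tB^n_2)=\sum_{k=0}^\infty \V_k(K)\,t^k .
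\end{equation}
It is stated for $C^2_+$ bodies with centroid at the origin and for $0\le t<\beta(K)$. They gave a separate formula for polytopes. In \cite{TW2} they showed that for $p\ge0$ and $p<-n$ the coefficients $\V_k$, the \emph{$L_p$-Steiner quermassintegrals}, are finite valuations on the class of bodies with an inner and an outer rolling ball. Related functionals are studied in \cite{TW3}. We know of no earlier formula for general convex bodies.

In this paper we remove the restrictions on $K$, on the second summand and on $t$. For this, a power series in $t$ will not do. Indeed, let $K$ be an ellipse with semiaxes $a>b$ and radius of curvature $r$, and let $p=1$. Then $\V_k(K)=\binom{2/3}{k}\int_{S^1}r^{2/3-k}$, and by the root test the radius of convergence of \eqref{TW} is
$$
\min r=b^2/a<b=\beta(K).
$$
Thus the range of $t$ stated in \cite{TW1,TW2} has to be corrected. Finding the true range is our second aim.

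\subsection{Results}

We leave out $p=0$, which is Minkowski's theorem, and $p=-n$, for which $as_p$ is not an integral.

\begin{main}\label{A}
Let $K,L\in\Ko$ and $-\infty\le p\le\infty$, $p\ne-n,0$. If $as_p(K+L)=\infty$, then $as_p(K+tL)=\infty$ for all $t>0$. Otherwise, for all $t>0$,
\begin{equation}\label{formulaA}
as_p(K+tL)=\Big(\frac{1+t}2\Big)^{q}\ \sum_{k=0}^\infty\T_k(K,L)\Big(\frac{t-1}{t+1}\Big)^k .
\end{equation}
If in addition $-n<p<\infty$, then $\T_k(K,L)=O(k^{-1-\alpha})$, the series converges uniformly on $[0,\infty)$, and \eqref{formulaA} holds for $t=0$ as well.
\end{main}

The number $as_p(K+L)$ is always finite if $p>0$, and also if $p<-n$ and $L=B^n_2$. The coefficients are explicit curvature integrals. They are given in Section \ref{Steiner}, together with a local formula and a version for any number of summands. For $0<p<\infty$ they are $SL(n)$ invariant, they are valuations on all of $\Ko$ in each argument, and the exponent $1+\alpha$ is optimal.

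The convergence of \eqref{TW} depends on the \emph{rolling radius}
$$
\rho(K)=\max\{s\ge0:\ K=C+sB^n_2\text{ for some compact convex set }C\}.
$$
For a $C^2_+$ body this is the smallest principal radius of curvature. If such a body has its centroid at the origin and is not a ball, then $\rho(K)<\beta(K)$, see Lemma \ref{roll}. Let $R_p(K)$ be the supremum of all $R\ge0$ such that $as_p(K+tB^n_2)$ is the sum of a power series $\sum_{k\ge0}c_kt^k$ for $0<t<R$. If $\rho(K)>0$, then $R_p(K)$ is the radius of convergence of \eqref{TW}, and it is at least $\min\{\rho(K),\beta(K)\}$, by Proposition \ref{power}.

\begin{main}\label{B}
Let $p\in\R\setminus[-n,0]$.
\begin{itemize}
\item[(i)] If $p<-n$ or $p>n(n-2)$, then $R_p(K)=\rho(K)$ for all $K\in\Ko$ with $\rho(K)<\beta(K)$. For $C^2_+$ bodies this also holds when $p=n(n-2)$.
\item[(ii)] If $0<p<n(n-2)$, there is an origin symmetric $C^2_+$ body $K$ with $\rho(K)<\beta(K)$ and $R_p(K)>\rho(K)$.
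\end{itemize}
\end{main}

The bodies in (ii) are exceptional. For every real $p\neq-n$ for which $\alpha$ is not an integer, $R_p(K)=\rho(K)$ holds on an open and dense set of $C^2_+$ bodies with centroid at the origin, see Section \ref{secpower}. For general bodies we obtain a characterization.

\begin{cor}\label{C1}
Let $p<-n$ or $p>n(n-2)$ be real and let $K\in\Ko$. Then $as_p(K+tB^n_2)$ is the sum of a power series for small $t>0$ if and only if a ball rolls freely in $K$, that is, $\rho(K)>0$. This equivalence fails for every $0<p\le n(n-2)$.
\end{cor}

We start, as in \cite{TW1}, from the product formula for the curvature function of a parallel body. The passage from $\partial K$ to the sphere for general bodies is due to Hug \cite{Hug} for $p>0$. Re-expanding a series in a fractional linear function of its variable is a classical device of Euler, see \cite{Ha}. Theorem \ref{B} rests on a formula for the jump of $t\mapsto as_p(K+tB^n_2)$ across the negative real axis. For part (ii) we solve a nonlinear Abel integral equation, which makes the jumps caused by two different parts of $\partial K$ cancel exactly.

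\section{Background}

\subsection{Background from differential geometry}

Our references are \cite{Sch} and \cite[Chapter 6]{EG}. We write $\sigma$ for the spherical Lebesgue measure. Aleksandrov's theorem on second derivatives of convex functions is used in two forms.

Almost every $x\in\partial K$ is a \emph{normal point}. This means that $\nu(x)$ is unique and that there is a positive semidefinite map $W$ of $\nu(x)^\perp$ with
$$
\nu'=\nu(x)+W(x'-x)+o(|x'-x|)
$$
for $x'\in\partial K$ and every outer unit normal $\nu'$ at $x'$. Then $H_{n-1}(x)=\det W$.

Almost every $u\in S^{n-1}$ is a \emph{normal direction}. This means that there is just one point $\xi(u)\in\partial K$ with normal $u$, and that there is a positive semidefinite map $Q_K(u)$ of $u^\perp$ with
$$
x'=\xi(u)+Q_K(u)(u'-u)+o(|u'-u|)
$$
for $u'\in S^{n-1}$ and every $x'\in\partial K$ with normal $u'$. In both expansions the maps are extended by zero in the normal direction.

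The map $Q_K(u)$ is the Hessian of $h_K$, so $Q_{K+tL}=Q_K+tQ_L$ almost everywhere. Its eigenvalues $r_1\le\dots\le r_{n-1}$ are the principal radii of curvature, and $f_K=\det Q_K$ is the curvature function. The body $K$ is $C^2_+$ if and only if $h_K$ is $C^2$ away from the origin and $r_1>0$ everywhere.

The surface area measure $S(K,\cdot)$ is the image of $\HH$ under $\nu$. Its singular part with respect to $\sigma$ is denoted by $S^s(K,\cdot)$. The measure $S(\sum\lambda_iK_i,\cdot)$ is a homogeneous polynomial of degree $n-1$ in the $\lambda_i\ge0$, with nonnegative measures as coefficients. Hence, for $M=\sum K_i$,
\begin{equation}\label{compare}
(\min\lambda_i)^{n-1}S(M,\cdot)\le S\Big(\sum\lambda_iK_i,\cdot\Big)\le(\max\lambda_i)^{n-1}S(M,\cdot).
\end{equation}

\begin{lemma}\label{roll}
For every convex body, $\rho(K)=\essinf r_1$. If $K$ is strictly convex, is not a ball and has its centroid at the origin, then $\rho(K)<\beta(K)$.
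\end{lemma}

\begin{proof}
If $K=C+sB^n_2$, then $r_1\ge s$ almost everywhere. Conversely, let $r_1\ge s$ almost everywhere. The distributional Hessian of $h_K$ on $\R^n$ is the sum of the pointwise Hessian and a positive semidefinite singular measure. That of $|\cdot|$ is absolutely continuous. So $h_K-s|\cdot|$ is convex, and therefore it is a support function.

For the second claim we may assume that $\rho=\rho(K)>0$. Write $K=C+\rho B^n_2$ and fix $u\in S^{n-1}$. The reflection in the hyperplane $\langle x,u\rangle=h_C(u)$ maps the part of $K$ above this hyperplane into $K$, since it does not increase the distance of these points to $C$. Thus
$$
-h_C(u)\,{\rm vol}(K)=\int_K\big(\langle x,u\rangle-h_C(u)\big)\,dx\le0,
$$
with equality only if $K$ is symmetric in the hyperplane. In that case $K$ has width $2\rho$ in direction $u$, so $C$ lies in the hyperplane and $C+\rho u\subset\partial K$. By strict convexity $C$ is then a point, which is excluded. Hence $h_C>0$ and $\beta(K)=\rho+\min h_C>\rho$.
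\end{proof}

\subsection{Background from affine geometry}

For a Borel set $\omega\subset S^{n-1}$, let $\Omega_p(K,\omega)$ be the integral \eqref{def} taken over $\{x:\nu(x)\in\omega\}$. A negative power of $0$ is $\infty$. For $p>0$ the next lemma is the local form of a theorem of Hug \cite{Hug}. As we need it for negative $p$ too, we include a proof. It uses the standard parametrization of the normal bundle by a parallel surface.

\begin{lemma}\label{sphere}
Let $K\in\Ko$ and $\alpha\ne1$. If $\alpha>1$ and $S^s(K,\omega)>0$, then $\Omega_p(K,\omega)=\infty$. In all other cases
$$
\Omega_p(K,\omega)=\int_{\omega\cap\{f_K>0\}}f_K^{\alpha}\,h_K^{\gamma}\,d\sigma .
$$
\end{lemma}

\begin{proof}
For $y$ in the $C^1$ hypersurface $\Sigma=\partial(K+B^n_2)$, let $x(y)$ be the nearest point of $K$ and $u(y)=y-x(y)$. These are Lipschitz maps onto $\partial K$ and $S^{n-1}$. At almost every $y$ they have differentials $I-A$ and $A$, which map $u(y)^\perp$ to itself. Consider such a $y$. If $x(y)$ is a normal point, the chain rule gives $A=W(I-A)$. Then $(I+W)(I-A)=I$ and
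$$
H_{n-1}(x(y))=\det A/\det(I-A).
$$
If $u(y)$ is a normal direction, then $I-A=Q_KA$. Then $(I+Q_K)A=I$ and
$$
f_K(u(y))=\det(I-A)/\det A .
$$
Let $\Sigma_+$ be the set of those $y$ for which both alternatives occur. On $\Sigma_+$ both maps are injective, both determinants are positive and $H_{n-1}f_K=1$.

A Lipschitz map takes null sets to null sets. By the area formula, its Jacobian vanishes almost everywhere on the preimage of a null set. Hence, for almost every $x\in\partial K$, the unique preimage of $x$ either lies in $\Sigma_+$ or satisfies $\det A=0$. So $x(\Sigma_+)=\{H_{n-1}>0\}$ up to a null set. In the same way, $u(\Sigma_+)=\{f_K>0\}$ up to a null set. Applying the area formula to both maps on $\Sigma_+$, we get for all Borel functions $g\ge0$
$$
\int_{\{H_{n-1}>0\}}g(\nu,H_{n-1})\,d\HH=\int_{\{f_K>0\}}g(u,1/f_K)\,f_K\,d\sigma .
$$
Moreover, $\nu$ maps almost all of $\{H_{n-1}=0\}$ into the $\sigma$-null set $u(\{\det A=0\})$. Thus $f_K\,d\sigma$ is the absolutely continuous part of $S(K,\cdot)$, and
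$$
S^s(K,\omega)=\HH\{x:\ H_{n-1}(x)=0,\ \nu(x)\in\omega\}.
$$
On the last set the integrand of \eqref{def} is $0$ if $\alpha<1$ and $\infty$ if $\alpha>1$.
\end{proof}

In particular, $as_p$ is finite for $0\le\alpha<1$, because $f_K^\alpha\le1+f_K$. For $\alpha<0$ the number $as_p(K+B^n_2)$ is finite, because $f_{K+B^n_2}\ge1$. For $\alpha>1$, that is, $-n<p<0$, the number $as_p(K)$ is finite if and only if $S(K,\cdot)$ has a density in $L^\alpha(\sigma)$.

\section{The Steiner formula for arbitrary convex bodies}\label{Steiner}

This section contains the detailed statements, which are proved in Section \ref{proofs}. Throughout, $p\ne-n,0$.

\subsection{The general case}

We begin with a counterpart of Minkowski's theorem on the volume of a linear combination. Let $K_1,\dots,K_m\in\Ko$ and $M=K_1+\dots+K_m$. Where $f_M>0$, put $A_i=Q_M^{-1/2}Q_{K_i}Q_M^{-1/2}$.

\begin{theorem}\label{multi}
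Let $\omega\subset S^{n-1}$ be a Borel set. If $\Omega_p(M,\omega)=\infty$, then $\Omega_p(\sum\lambda_iK_i,\omega)=\infty$ for all $\lambda\in(0,\infty)^m$. Otherwise, for all such $\lambda$,
\begin{equation}\label{multiformula}
\Omega_p\Big(\sum\lambda_iK_i,\omega\Big)=\int_\omega\det\Big(\sum\lambda_iA_i\Big)^{\alpha}\Big(\sum\lambda_i\frac{h_{K_i}}{h_M}\Big)^{\gamma}d\Omega_p(M,\cdot),
\end{equation}
and this function extends holomorphically to $\{\lambda\in\C^m:{\rm Re}\,\lambda_i>0\text{ for all }i\}$. For every $c>0$, its Taylor series at $(c,\dots,c)$ converges to it on $(0,2c)^m$.
\end{theorem}

\subsection{Local version of Theorem \ref{A}}

The coefficient of $z^k$ in $(1+bz)^\gamma\prod_{j=1}^{n-1}(1+a_jz)^\alpha$ is the polynomial
$$
P_k(a_1,\dots,a_{n-1};b)=\sum_{\substack{i_0,\dots,i_{n-1}\ge0\\ i_0+\dots+i_{n-1}=k}}\binom\gamma{i_0}b^{i_0}\prod_{j=1}^{n-1}\binom\alpha{i_j}a_j^{i_j}.
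$$
Given $K,L\in\Ko$, let $a_1,\dots,a_{n-1}$ be the eigenvalues of $(Q_L+Q_K)^{-1}(Q_L-Q_K)$, defined where $f_{K+L}>0$, and let $b=(h_L-h_K)/(h_L+h_K)$. Then $a_j\in[-1,1]$, however singular the bodies are, and $b_0=\max|b|<1$. For $L=B^n_2$,
$$
a_j=\frac{1-r_j}{1+r_j},\qquad b=\frac{1-h_K}{1+h_K}.
$$
If $\Omega_p(K+L,\omega)<\infty$, we define
$$
\T_k(K,L,\omega)=\int_{\omega\cap\{f_{K+L}>0\}}P_k(a_1,\dots,a_{n-1};b)\,f_{K+L}^\alpha\,h_{K+L}^\gamma\,d\sigma ,
$$
and we put $\T_k(K,L)=\T_k(K,L,S^{n-1})$.

\begin{theorem}[Local Steiner formula]\label{local}
Let $K,L\in\Ko$ and $\Omega_p(K+L,\omega)<\infty$. Then for all $t>0$
\begin{equation}\label{localformula}
\Omega_p(K+tL,\omega)=\Big(\frac{1+t}2\Big)^q\ \sum_{k=0}^\infty\T_k(K,L,\omega)\Big(\frac{t-1}{t+1}\Big)^k .
\end{equation}
If $\alpha>0$, this holds for $t=0$ too, and with a constant $C=C(n,p,b_0)$
\begin{equation}\label{decay}
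|\T_k(K,L,\omega)|\le C\,(k+1)^{-1-\alpha}\,\Omega_p(K+L,\omega).
\end{equation}
\end{theorem}

\subsection{Expansion in powers of $t$}\label{secpower}

Now let $L=B^n_2$ and $as_p(K+B^n_2)<\infty$. If $\rho(K)>0$, put
$$
\V_k(K)=\int_{S^{n-1}}P_k\Big(\frac1{r_1},\dots,\frac1{r_{n-1}};\frac1{h_K}\Big)f_K^\alpha\,h_K^\gamma\,d\sigma .
$$
For $C^2_+$ bodies these are the coefficients of \cite{TW1,TW2}. Although their series may diverge, they still determine $as_p(K+tB^n_2)$ for all $t$.

\begin{prop}\label{power}
Let $K\in\Ko$, $as_p(K+B^n_2)<\infty$ and $d=\min\{\rho(K),\beta(K)\}>0$. Then \eqref{TW} holds for $0\le t<d$. Moreover, for $0<c\le2d$ and all $t\ge0$,
$$
as_p(K+tB^n_2)=\Big(1+\frac tc\Big)^q\sum_{k=0}^\infty\Bigg[\sum_{j=0}^k(-1)^{k-j}\binom{q-j}{k-j}c^j\,\V_j(K)\Bigg]\Big(\frac t{t+c}\Big)^k .
$$
\end{prop}

If $\alpha$ is a positive integer, then so is $\gamma$, and \eqref{TW} is a finite sum, as observed in \cite{TW1}. The next theorem concerns the other values of $p$.

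\begin{theorem}\label{radius}
Let $p$ be real and such that $\alpha$ is not an integer. Let $\delta$ be the distance from $\alpha$ to the nearest even integer. Let $K\in\Ko$ satisfy $as_p(K+B^n_2)<\infty$ and $\rho(K)<\beta(K)$. Then $R_p(K)=\rho(K)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha<0$;
\item[(b)] $\alpha>0$ and $\delta<\frac1{n-1}$;
\item[(c)] $\alpha>0$, $\delta=\frac1{n-1}$ and $K$ is $C^2_+$;
\item[(d)] $n\ge3$ and $\essinf r_2>\rho(K)$.
\end{itemize}
\end{theorem}

In the plane, (a) and (b) cover all these $p$. For $n\ge3$, condition (d) defines an open and dense set of $C^2_+$ bodies, with respect to the $C^2$ norm of support functions. Openness is clear. For density, let $\rho=\rho(K)$ and choose $u_0$ and a unit vector $e\perp u_0$ with $Q_K(u_0)e=\rho e$. On the sphere, the Hessian of $g(x)=(|x|^2+3\langle x,e\rangle^2)^{1/2}$ is at most $I+3\,e\otimes e$, and at $u_0$ it maps $e$ to $4e$. So for small $\varepsilon>0$, $h_K-\varepsilon g$ is the support function of a $C^2_+$ body with $\min r_1=\rho-4\varepsilon$ and $r_2\ge\rho-\varepsilon$. A small translation restores the position of the centroid.

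We do not know whether $R_p(K)>\rho(K)$ can occur under the general assumptions of Theorem \ref{radius} when $-n<p<0$ and $\delta>\frac1{n-1}$.

\vskip3mm
\noindent{\bf Remark on the polytopal case}

\noindent Let $Z_j\subset S^{n-1}$ be the set where exactly $j$ of the radii vanish. Suppose that $as_p(K+B^n_2)<\infty$ and that almost everywhere the nonzero radii are at least $\rho_*>0$. By Lemma \ref{sphere},
\begin{equation}\label{fractional}
as_p(K+tB^n_2)=\sum_{j=0}^{n-1}t^{j\alpha}\int_{Z_j}(h_K+t)^\gamma\prod_{i>j}(r_i+t)^\alpha\,d\sigma ,\qquad t>0.
\end{equation}
Each integral is holomorphic for $|t|<\min\{\rho_*,\beta(K)\}$, by the argument following \eqref{F} below. This gives a convergent expansion in the powers $t^{j\alpha+k}$. The smooth formula of \cite{TW1} is the case where only $j=0$ occurs, and the polytopal one is the case where only $j=n-1$ occurs.

\section{Properties of the coefficients}

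In this section $0<p<\infty$, so that all coefficients are finite.

\subsection{Invariance and the valuation property}

\begin{prop}
Let $K,L\in\Ko$ and $k\ge0$.
\begin{itemize}
\item[(i)] $\T_0(K,L)=as_p(K+L)$ and $\T_k(L,K)=(-1)^k\T_k(K,L)$.
\item[(ii)] $\T_k(\phi K,\phi L)=\T_k(K,L)$ for all $\phi\in SL(n)$.
\item[(iii)] $\T_k$ is a valuation on $\Ko$ in each argument.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) holds because $P_0=1$ and $P_k$ is homogeneous of degree $k$. The functional $as_p$ is an $SL(n)$ invariant valuation on $\Ko$, see \cite{LR}. If $K\cup K'$ is convex, then adding $tL$ commutes with the union and with the intersection of $K$ and $K'$, see \cite[Section 3.1]{Sch}. So the left hand side of \eqref{formulaA} has the properties (ii) and (iii) for each $t$. It remains to compare coefficients.
\end{proof}

\subsection{The first variation and the rate of decay}

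\begin{prop}
For every $K\in\Ko$,
$$
\lim_{t\to0^+}\frac{as_p(K+tB^n_2)-as_p(K)}{t^{\alpha}}=\int_{Z_1}(r_2\cdots r_{n-1})^\alpha\,h_K^\gamma\,d\sigma .
$$
The exponent $1+\alpha$ in Theorem \ref{A} cannot be increased.
\end{prop}

\begin{proof}
Let $f_t=\prod(r_i+t)$ and $0<t\le1$. Replacing $(h_K+t)^\gamma$ by $h_K^\gamma$ in $\int f_t^\alpha(h_K+t)^\gamma d\sigma$ causes an error $O(t)$. As $0<\alpha<1$, we have
$$
0\le f_t^\alpha-f_0^\alpha\le(f_t-f_0)^\alpha\le t^\alpha f_1^\alpha .
$$
The quotient $(f_t^\alpha-f_0^\alpha)/t^\alpha$ tends to $(r_2\cdots r_{n-1})^\alpha$ on $Z_1$ and to $0$ elsewhere. Dominated convergence gives the limit.

The limit is positive if $K$ is a lens, the intersection of two distinct congruent balls. Suppose that $\T_k(K,B^n_2)=O(k^{-1-\alpha'})$ for this body, with $\alpha<\alpha'<1$. Then \eqref{formulaA} gives
$$
|as_p(K+tB^n_2)-as_p(K)|\le Ct+C\sum_{k\ge1}k^{-1-\alpha'}\min\{1,2kt\}=O(t^{\alpha'}),
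$$
a contradiction.
\end{proof}

\section{Mixed affine surface areas}

The $s$-th mixed $L_p$ affine surface area $as_{p,s}$, see \cite{WY,TW2}, is the integral \eqref{def} with
$$
\alpha=\frac{n-s}{n+p},\qquad\gamma=(1-p)\frac{n-s}{n+p}.
$$
The proofs of Lemma \ref{sphere}, Theorems \ref{multi} and \ref{local} and Proposition \ref{power} use only that $\alpha\ne1$ and $q=(n-1)\alpha+\gamma$. These results therefore hold for $as_{p,s}$, for all real $p\ne-n$ and $s\ne-p$.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorems \ref{multi}, \ref{local} and \ref{A}}

\noindent{\bf Proof of Theorem \ref{multi}.}
Let $M_\lambda=\sum\lambda_iK_i$. Almost everywhere,
$$
(\min\lambda_i)\,Q_M\le Q_{M_\lambda}\le(\max\lambda_i)\,Q_M .
$$
So $f_{M_\lambda}$ and $f_M$ have the same zero set, and elsewhere their ratio lies between two positive constants. The ratio of the support functions does as well. By \eqref{compare}, $S^s(M_\lambda,\omega)=0$ if and only if $S^s(M,\omega)=0$. Lemma \ref{sphere} now shows that $\Omega_p(M_\lambda,\omega)$ and $\Omega_p(M,\omega)$ are both finite or both infinite. In the finite case it gives \eqref{multiformula}, since $f_{M_\lambda}=f_M\det(\sum\lambda_iA_i)$.

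Let ${\rm Re}\,\lambda_i>0$ for all $i$. The $A_i$ are positive semidefinite and $\sum A_i=I$. An eigenvalue of $\sum\lambda_iA_i$ with complex unit eigenvector $v$ equals $\sum\lambda_i\langle A_iv,v\rangle$, so it lies in the convex hull of the $\lambda_i$. The number $\sum\lambda_ih_{K_i}/h_M$ lies there too. We use principal branches and define the power of the determinant as $\exp(\alpha\,{\rm tr}\log\sum\lambda_iA_i)$. Then the integrand of \eqref{multiformula} is holomorphic in $\lambda$, and it is bounded on compact sets of $\lambda$, uniformly on $\omega$. Hence the integral is holomorphic. Its domain contains the polydisc $\{|\lambda_i-c|<c\text{ for all } i\}$, which proves the last claim. \qed

\vskip2mm
\noindent{\bf Proof of Theorem \ref{local}.}
Let $M=K+L$ and $z=\frac{t-1}{t+1}\in(-1,1)$. Then
$$
K+tL=\frac{1+t}2\big((1-z)K+(1+z)L\big).
$$
By homogeneity and \eqref{multiformula},
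\begin{equation}\label{zform}
\Omega_p(K+tL,\omega)=\Big(\frac{1+t}2\Big)^q\int_\omega(1+bz)^\gamma\prod_{j=1}^{n-1}(1+a_jz)^\alpha\,d\Omega_p(M,\cdot).
\end{equation}
Since $|a_j|\le1$ and $|b|\le1$, the $n$ binomial series converge absolutely and uniformly on $\omega$. We multiply them and integrate term by term. This proves \eqref{localformula}.

Let $\alpha>0$ and $w_k=(k+1)^{-1-\alpha}$. Both $|\binom\alpha k|$ and $|\binom\gamma k|\,b_0^k$ are at most $Cw_k$. Also
$$
\sum_{i=0}^kw_iw_{k-i}\le2\sum_{i\le k/2}w_iw_{k-i}\le2^{2+\alpha}w_k\sum_{i=0}^\infty w_i .
$$
Using this $n-1$ times, we get $|P_k(a_1,\dots,a_{n-1};b)|\le Cw_k$, and \eqref{decay} follows. So the termwise integration in \eqref{zform} is also allowed at $z=-1$. There the integrand equals $2^q(f_K/f_M)^\alpha(h_K/h_M)^\gamma$. As $f_K\le f_M$ and $S(K,\cdot)\le S(M,\cdot)$, Lemma \ref{sphere} shows that the right hand side of \eqref{zform} is $\Omega_p(K,\omega)$ for $t=0$. \qed

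\vskip2mm
Theorem \ref{A} follows from these two theorems with $\omega=S^{n-1}$.

\subsection{Proof of Proposition \ref{power}}

Let $K\in\Ko$ be any body with $as_p(K+B^n_2)<\infty$, and let $d=\min\{\rho(K),\beta(K)\}\ge0$. With principal branches, put
\begin{equation}\label{F}
F(z)=\int_{S^{n-1}}(h_K+z)^\gamma\prod_{i=1}^{n-1}(r_i+z)^\alpha\,d\sigma,\qquad z\in\C\setminus(-\infty,-d].
\end{equation}
For $z$ in a compact subset of this domain and all $r\ge d$, the ratio $|r+z|/(r+1)$ lies between two positive constants. By Lemma \ref{roll}, the integrand is thus dominated by a multiple of its value at $z=1$, and $F$ is holomorphic. By Lemma \ref{sphere} and \eqref{compare}, $F(t)=as_p(K+tB^n_2)$ for $t>0$, and also for $t=0$ if $d>0$.

Let $d>0$. The Taylor coefficients of $F$ at $0$ are the $\V_k(K)$, which proves the first claim. The map $\tau\mapsto c\tau/(1-\tau)$ takes the unit disc onto the half plane ${\rm Re}\,z>-c/2$. Hence $(1-\tau)^qF(c\tau/(1-\tau))$ is holomorphic in the unit disc. Near $0$ it equals $\sum_j\V_j(K)\,c^j\tau^j(1-\tau)^{q-j}$, so its Taylor coefficients are the expressions in square brackets. Now take $\tau=t/(t+c)$. \qed

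\subsection{Proof of Theorem \ref{radius} and Theorem \ref{B} (i)}

Let $\alpha>0$ and $as_p(K+B^n_2)<\infty$. For $0<s<\beta(K)$, let $D_j(s)\subset S^{n-1}$ be the set where exactly $j$ of the radii are less than $s$, and put
\begin{equation}\label{J}
J_K(s)=\sum_{j=1}^{n-1}\sin(\pi j\alpha)\int_{D_j(s)}(h_K-s)^\gamma\prod_{i=1}^{n-1}|r_i-s|^\alpha\,d\sigma .
\end{equation}

\begin{lemma}\label{jump}
Let $0<R\le\beta(K)$. Then $R_p(K)\ge R$ if and only if $J_K=0$ on $(0,R)$.
\end{lemma}

\begin{proof}
As $\alpha>0$, the integrand in \eqref{F} extends continuously from the upper half of the disc $|z|<R$ to the diameter $(-R,R)$, and it is locally dominated by $C\prod(r_i+1)^\alpha$. So $F$ extends continuously too. Its boundary values are real on $[0,R)$. At $z=-s$, each radius $r_i<s$ contributes the factor $e^{i\pi\alpha}|r_i-s|^\alpha$, so the imaginary part of the boundary value is $J_K(s)$.

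If $R_p(K)\ge R$, the power series has real coefficients and converges in the disc. It agrees with $F$ in the upper half disc by the identity theorem. Hence $J_K=0$ on $(0,R)$. The converse follows from the Schwarz reflection principle.
\end{proof}

\noindent{\bf Proof of Theorem \ref{radius}.}
Let $\rho=\rho(K)$. By Proposition \ref{power}, $R_p(K)\ge\rho$. Suppose that $R_p(K)>\rho$ and put $R=\min\{R_p(K),\beta(K)\}>\rho$.

(a) We use positivity of coefficients, as in Pringsheim's theorem. The function $F$ extends holomorphically to $\C\setminus(-\infty,-R]$. So the Taylor series at $w=0$ of
$$
F(1-w)=\int_{S^{n-1}}\Big(1-\frac w{1+h_K}\Big)^\gamma\prod_{i=1}^{n-1}\Big(1-\frac w{1+r_i}\Big)^\alpha d\Omega_p(K+B^n_2,\cdot)
$$
has radius of convergence at least $1+R$. As $\alpha<0$ and $\gamma=(n+1)\alpha-n<0$, all factors have nonnegative Taylor coefficients. Thus the coefficient of $w^k$ is at least
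$$
\Big|\binom\alpha k\Big|\int_{S^{n-1}}(1+r_1)^{-k}\,d\Omega_p(K+B^n_2,\cdot).
$$
The measure here has the same null sets as $\sigma$. By Lemma \ref{roll}, the $k$-th root of this expression tends to $1/(1+\rho)$. This contradicts $R>\rho$.

In the other cases we may assume that $\alpha>0$. Then $J_K=0$ on $(0,R)$ by Lemma \ref{jump}.

(b) The numbers $\sin(\pi j\alpha)$, $1\le j\le n-1$, are nonzero and have one sign. Choose $s\in(\rho,R)$ with $\sigma\{r_i=s\}=0$ for all $i$, which excludes only countably many values. Since $\sigma\{r_1<s\}>0$, we get $J_K(s)\ne0$, a contradiction.

(c) Here $n\ge3$, since $\alpha$ is not an integer. The sines with $j\le n-2$ are nonzero and have one sign, and the last one vanishes. Let $U$ be the open set $\{r_1<R\}$. Suppose that $r_1(u)<r_{n-1}(u)$ for some $u\in U$. Choose $s<R$ between these two numbers and different from all $r_i(u)$. Then a neighborhood of $u$ lies in some $D_j(s)$ with $1\le j\le n-2$, and $J_K(s)\ne0$, which is impossible.

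Hence all radii are equal to one continuous function $r$ on $U$, and the reverse Gauss map satisfies $d\xi=r\,du$ there. Taking exterior derivatives in the sense of distributions gives $dr\wedge du_l=0$ for each coordinate $u_l$. As the sphere has dimension at least $2$, it follows that $dr=0$. Thus $\{r_1=\rho\}$ is nonempty, open and closed, and $K$ is a ball of radius $\rho$. This contradicts $\rho<\beta(K)$.

(d) For $\rho<s<\min\{R,\essinf r_2\}$ only the term $j=1$ occurs in \eqref{J}. It is nonzero, a contradiction. \qed

\vskip2mm
We have $\alpha<0$ for $p<-n$, and $0<\alpha<\frac1{n-1}$ for $p>n(n-2)$, and $\alpha=\frac1{n-1}$ for $p=n(n-2)$. So Theorem \ref{B} (i) follows from (a), (b) and (c).

\vskip2mm
\noindent{\bf Remark.} In \cite{TW1} the formula is written as an iterated sum, in which the series of $(h_K+t)^\gamma$ is summed first. For fixed $t<\beta(K)$, the outer sum is the Taylor series at $0$ of $z\mapsto\int(h_K+t)^\gamma\prod(r_i+z)^\alpha d\sigma$, evaluated at $z=t$. The above proof applies equally to this function. So in the cases (a)--(d) the iterated sum also diverges for $\rho(K)<t<\beta(K)$.

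\subsection{Proof of Theorem \ref{B} (ii)}

Let $0<p<n(n-2)$, that is, $n\ge3$ and $\frac1{n-1}<\alpha<1$. We construct an origin symmetric body $M\in\Ko$, with $h_M$ of class $C^2$ away from the origin, such that
\begin{equation}\label{goal}
\rho(M)=0\qquad\text{and}\qquad J_M(s)=0\ \text{ for all small }s>0 .
\end{equation}
This suffices. Indeed, $K=M+B^n_2$ is then $C^2_+$ and $\rho(K)=1<\beta(K)$. Moreover, $J_K=0$ on $(0,1]$ and $J_K(1+s)=J_M(s)$. So $R_p(K)>1$ by Lemma \ref{jump}.

Let $j$ be the least integer with $j\alpha>1$. Then $2\le j\le n-1$ and $1<j\alpha<2$, so that
$$
\sin(\pi j\alpha)<0<\sin(\pi\alpha).
$$
The body $M$ will have $j$ vanishing radii at one place and a single vanishing radius at another. The two places contribute to \eqref{J} with opposite signs.

\vskip2mm
\noindent{\bf Step 1. A family of bodies.}
Let $r:[0,\frac\pi2]\to[0,\infty)$ be continuous, with zeros exactly at $0$ and $\frac\pi4$. Put
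$$
x(\varphi)=\int_0^\varphi r(\theta)\cos\theta\,d\theta,\qquad y(\varphi)=\int_\varphi^{\pi/2}r(\theta)\sin\theta\,d\theta,\qquad h=x\sin\varphi+y\cos\varphi .
$$
Then $h>0$, $h''+h=r$ and $h'(0)=h'(\frac\pi2)=0$. So $h(\varphi)$ is the value at $(\sin\varphi,\cos\varphi)$ of a planar support function $\tilde h$ that is even in both variables and $C^2$ away from the origin. Define $M\subset\R^j\times\R^{n-j}$ by $h_M(X,Y)=\tilde h(|X|,|Y|)$. Because $\tilde h$ is even in both variables, $h_M$ is convex and is $C^2$ away from the origin.

For unit vectors $v\in\R^j$ and $v'\in\R^{n-j}$, the reverse Gauss map of $M$ sends $(v\sin\varphi,v'\cos\varphi)$ to $(xv,yv')$. The principal radii are therefore
$$
r\quad(\text{once}),\qquad\frac x{\sin\varphi}\quad(j-1\text{ times}),\qquad\frac y{\cos\varphi}\quad(n-j-1\text{ times}).
$$
For functions of $\varphi$ we have $d\sigma=c\,\sin^{j-1}\varphi\,\cos^{n-j-1}\varphi\,d\varphi$ with a constant $c>0$. The function $x/\sin\varphi$ vanishes only at $0$, and $y/\cos\varphi$ has a positive lower bound. Thus $\rho(M)=0$, and for small $s$
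$$
J_M(s)=c\,\big(J_0(s)+J_1(s)\big),
$$
where $J_0$ and $J_1$ are the contributions of small neighborhoods of $\varphi=0$ and $\varphi=\frac\pi4$. We require that
\begin{equation}\label{normal}
y(0)=1,\qquad x(\tfrac\pi4)=y(\tfrac\pi4)=\tfrac1{\sqrt2}.
\end{equation}
Then, for small $s$, $J_0$ depends only on the germ of $r$ at $0$, and $J_1$ depends only on the germ of $r$ at $\frac\pi4$.

These two germs can be prescribed freely, as long as they are continuous and nonnegative with an isolated zero. Indeed, \eqref{normal} consists of three linear conditions on $r$, which the constant function $1$ satisfies. The three functionals are linearly independent on the continuous functions with compact support in $(0,\frac\pi4)\cup(\frac\pi4,\frac\pi2)$. Fix three such functions that are dual to them. For small $\theta_0>0$, take a continuous function with values in $[0,1]$ that has the given germs, has no other zeros, and equals $1$ at distance at least $\theta_0$ from $\{0,\frac\pi4\}$. It satisfies \eqref{normal} up to errors $O(\theta_0)$. We remove them by adding $O(\theta_0)$ multiples of the three fixed functions. For small $\theta_0$ this changes neither the germs nor the positivity.

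It remains to find germs with $J_0+J_1=0$.

\vskip2mm
\noindent{\bf Step 2. The germ at $0$.}
Let $r(\varphi)=\varphi^N$ near $0$, with an integer $N$ to be chosen. Then $x/\sin\varphi=\varphi^N\psi(\varphi)/(N+1)$, where $\psi$ is analytic and $\psi(0)=1$. The function
$$
V(\varphi,s)=\Big(\frac y{\cos\varphi}-s\Big)^{(n-j-1)\alpha}(h-s)^\gamma\Big(\frac{\sin\varphi}\varphi\Big)^{j-1}\cos^{n-j-1}\varphi
$$
is analytic near $(0,0)$, and $V(0,0)=1$. Substitute $s=\zeta^N$ and $\varphi=\zeta\eta$. By the implicit function theorem, the equation $\eta^N\psi(\zeta\eta)=N+1$ has an analytic solution $\eta_*(\zeta)$ with $\eta_*(0)=(N+1)^{1/N}>1$. The number of radii less than $s$ is $j$ for $\eta<1$, it is $j-1$ for $1<\eta<\eta_*$, and it is $0$ for $\eta>\eta_*$. Hence
$$
J_0(s)=s^{j\alpha+j/N}\,G(s^{1/N}),
$$
where
\begin{gather*}
G(\zeta)=\sin(\pi j\alpha)\int_0^1\Phi\,d\eta+\sin(\pi(j-1)\alpha)\int_1^{\eta_*(\zeta)}\Phi\,d\eta,\\
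\Phi=|1-\eta^N|^\alpha\Big(1-\frac{\eta^N\psi(\zeta\eta)}{N+1}\Big)^{(j-1)\alpha}\eta^{j-1}\,V(\zeta\eta,\zeta^N).
\end{gather*}
The first integral is analytic at $\zeta=0$, since the base of the second factor stays away from zero on $[0,1]$. In the second integral put $\eta=1+\tau(\eta_*(\zeta)-1)$. The zeros at $\eta=1$ and $\eta=\eta_*$ are simple, so the integrand becomes $\tau^\alpha(1-\tau)^{(j-1)\alpha}$ times a function of $(\tau,\zeta)$ that is analytic near $[0,1]\times\{0\}$. Thus $G(\zeta)=\sum_{l\ge0}G_l\zeta^l$ is a convergent power series with real coefficients.

Let $\zeta=0$ and $N\to\infty$. The first integral tends to $1/j$. The second is at most
$$
N^\alpha\,\frac{(N+1)^{j/N}-1}j=O(N^{\alpha-1}\log N),
$$
which tends to $0$ because $\alpha<1$. We fix $N$ so large that $G_0<0$. With $\kappa=(j-1)\alpha+j/N>0$ we then have
\begin{equation}\label{J0}
J_0(s)=s^{\alpha+\kappa}\sum_{l=0}^\infty G_l\,s^{l/N},\qquad G_0<0 .
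\end{equation}

\vskip2mm
\noindent{\bf Step 3. The germ at $\frac\pi4$.}
Let $g$ be a positive continuous function on an interval $[0,\varepsilon]$. Put
$$
\varphi_\pm(\tau)=\frac\pi4\pm\int_0^\tau\theta^{\kappa-1}g(\theta)\,d\theta
$$
and define $r$ near $\frac\pi4$ by $r(\varphi_\pm(\tau))=\tau$. This is a continuous germ with an isolated zero. By \eqref{normal}, the values of $x$ and $y$ at $\varphi_\pm(\tau)$ are
$$
x_\pm(\tau)=\frac1{\sqrt2}\pm\int_0^\tau\theta^\kappa g\cos\varphi_\pm\,d\theta,\qquad
y_\pm(\tau)=\frac1{\sqrt2}\mp\int_0^\tau\theta^\kappa g\sin\varphi_\pm\,d\theta .
$$
Near $\frac\pi4$ only the radius $r$ is small. Therefore
$$
J_1(s)=\sin(\pi\alpha)\int_0^s(s-\tau)^\alpha\,\tau^{\kappa-1}g(\tau)\sum_\pm E(\varphi_\pm,x_\pm,y_\pm,s)\,d\tau,
$$
where
\begin{align*}
E(\varphi,x,y,s)={}&\Big(\frac x{\sin\varphi}-s\Big)^{(j-1)\alpha}\Big(\frac y{\cos\varphi}-s\Big)^{(n-j-1)\alpha}\\
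&\cdot(x\sin\varphi+y\cos\varphi-s)^\gamma\,\sin^{j-1}\varphi\,\cos^{n-j-1}\varphi .
\end{align*}
This function of four variables is analytic and positive near $(\frac\pi4,\frac1{\sqrt2},\frac1{\sqrt2},0)$. Let $E_*$ be twice its value at that point. We expand in $s$,
$$
\sum_\pm E(\varphi_\pm(\tau),x_\pm(\tau),y_\pm(\tau),s)=\sum_{k=0}^\infty E_k[g](\tau)\,s^k .
$$
With the Abel operator $\mathcal If(s)=\int_0^s(s-\tau)^\alpha\tau^{\kappa-1}f(\tau)\,d\tau$, we get for small $s$
\begin{equation}\label{J1}
J_1(s)=\sin(\pi\alpha)\sum_{k=0}^\infty s^k\,\mathcal I\big(gE_k[g]\big)(s).
\end{equation}

\vskip2mm
\noindent{\bf Step 4. Solution of the equation $J_1=-J_0$.}
Let $\mathcal A_\varepsilon$ be the Banach algebra of series $f=\sum_{\lambda\ge0}f_\lambda\tau^\lambda$, with real coefficients and countably many real exponents, for which
$$
\|f\|=\sum_\lambda|f_\lambda|\,\varepsilon^\lambda<\infty .
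$$
Each $f$ defines a continuous function on $[0,\varepsilon]$, bounded by $\|f\|$. We have $\mathcal I\tau^\lambda=e_\lambda s^{\alpha+\kappa+\lambda}$, where $e_\lambda=\mathrm B(\alpha+1,\kappa+\lambda)$ is a value of the Beta function. Define linear operators $T_k$ by
$$
T_k\tau^\lambda=\frac{e_\lambda}{e_{\lambda+k}}\,\tau^{\lambda+k}.
$$
Then $T_0$ is the identity and $s^k\,\mathcal If=\mathcal I\,T_kf$. Since
$$
\frac{e_\lambda}{e_{\lambda+k}}=\prod_{i=0}^{k-1}\Big(1+\frac{\alpha+1}{\kappa+\lambda+i}\Big)\le D^k,\qquad D=1+\frac{\alpha+1}\kappa,
$$
the norm of $T_k$ on $\mathcal A_\varepsilon$ is at most $(D\varepsilon)^k$. Next, put
$$
g_0(\tau)=-\frac1{\sin(\pi\alpha)}\sum_{l=0}^\infty\frac{G_l}{e_{l/N}}\,\tau^{l/N}.
$$
The numbers $1/e_{l/N}$ grow polynomially in $l$. So $g_0\in\mathcal A_\varepsilon$ for small $\varepsilon$, and $\|g_0-g_0(0)\|=O(\varepsilon^{1/N})$. By \eqref{J0}, $g_0(0)>0$ and $\sin(\pi\alpha)\,\mathcal Ig_0=-J_0$. In view of \eqref{J1}, it is enough to find a positive $g\in\mathcal A_\varepsilon$ with $\sum_{k\ge0}T_k(gE_k[g])=g_0$. This says that $g$ is a fixed point of
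$$
\Psi(g)=\frac1{E_*}\Big[g_0-g\,\big(E_0[g]-E_*\big)-\sum_{k=1}^\infty T_k\big(gE_k[g]\big)\Big].
$$

Let $g_*=g_0(0)/E_*>0$, and let $\mathcal B\subset\mathcal A_\varepsilon$ be the closed ball of radius $g_*/2$ about the constant $g_*$. The constants below do not depend on $\varepsilon$, once $\varepsilon$ is small. For $\mu>0$, the operator $f\mapsto\int_0^\tau\theta^{\mu-1}f\,d\theta$ has norm at most $\varepsilon^\mu/\mu$. Hence
$$
\varphi_\pm-\tfrac\pi4,\qquad x_\pm-\tfrac1{\sqrt2},\qquad y_\pm-\tfrac1{\sqrt2},
$$
regarded as maps from $\mathcal B$ to $\mathcal A_\varepsilon$, have norms and Lipschitz constants $O(\varepsilon^\kappa)$. We substitute them in the Taylor series of $E$, whose coefficients of total degree $l$ are bounded by $C^{l+1}$. As $\mathcal A_\varepsilon$ is a Banach algebra, it follows that on $\mathcal B$ the map $E_0[g]-E_*$ has norm and Lipschitz constant $O(\varepsilon^\kappa)$, and that $E_k[g]$ has norm and Lipschitz constant at most $C_1^{k+1}$. The sum over $k\ge1$ in $\Psi$ then has norm and Lipschitz constant at most $C_2\sum_{k\ge1}(C_1D\varepsilon)^k=O(\varepsilon)$. Altogether, for $g,\tilde g\in\mathcal B$,
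$$
\|\Psi(g)-g_*\|\le C_3\,(\varepsilon^{1/N}+\varepsilon^\kappa+\varepsilon),\qquad
\|\Psi(g)-\Psi(\tilde g)\|\le C_3\,(\varepsilon^\kappa+\varepsilon)\,\|g-\tilde g\| .
$$
So for small $\varepsilon$ the map $\Psi$ is a contraction of $\mathcal B$ into itself. Its fixed point satisfies $g\ge g_*/2>0$ on $[0,\varepsilon]$. For this $g$ we have $J_0+J_1=0$ near $s=0$, and Step 1 gives a body $M$ with \eqref{goal}. \qed

\subsection{Proof of Corollary \ref{C1}}

If $\rho(K)>0$, then $R_p(K)>0$ by Proposition \ref{power}. If $\rho(K)=0$, then $\rho(K)<\beta(K)$, and $R_p(K)=0$ by Theorem \ref{B} (i). For $0<p<n(n-2)$, the body $M$ in \eqref{goal} has $\rho(M)=0$, and $R_p(M)>0$ by Lemma \ref{jump}. For $p=n(n-2)>0$ we have $(n-1)\alpha=1$, so by \eqref{fractional} every polytope in $\Ko$ has $R_p>0$, while its rolling radius is $0$. \qed

\end{document}
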